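\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{hypP}{Hypothesis P}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\N}{\mathbb N}

\begin{document}

\title{Primes in Infinite Tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Maynard--Tao sieve shows that some infinite sets of integers have all their finite parts recurring among the primes. We determine how far this can be pushed. For every $\delta<1/2$ we construct a set of primes which carries a proportion $\delta$ of the primes under every Maynard--Tao weight, yet contains no sum of two infinite sets. On the expected upper bound for prime pairs, the threshold $1/2$ is exact. We also show unconditionally that the counting function of a recurring set can be made to exceed any prescribed function $o(\log N)$ infinitely often, and that these weights cannot force more.
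\end{abstract}

\maketitle

\section{Introduction}

Goldston, Pintz and Y\i ld\i r\i m \cite{GPY} proved that if a sequence $\cA$ has more than $C\sqrt{\log N}(\log\log N)^2$ terms up to $N$ for all large $N$, then infinitely many elements of $\cA-\cA$ are differences of primes. For finite tuples their program was carried much further. Zhang \cite{Zh} obtained bounded gaps, and Maynard \cite{Ma} and Tao found $\gg\log k$ primes in infinitely many translates of any admissible $k$-tuple; see also \cite{Po,St}.

Less is known about infinite tuples. Call $\cB\subset\N$ \emph{recurrent in $\cQ$} if each finite subset of $\cB$ has infinitely many translates in $\cQ$. Tao and Ziegler \cite{TZ} proved that some infinite set is recurrent in the primes. Equivalently, there are increasing sequences with $a_i+b_j$ prime whenever $i<j$. (For a variant see \cite{LS}.) Granville \cite{Gr} had deduced from the prime tuples conjecture that the condition $i<j$ can be dropped, so that the primes contain a sum of two infinite sets. An unconditional proof of this is the main problem left open in \cite{TZ}.

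We do not solve that problem. We show that the sieve information behind all the results above cannot solve it, and we locate the point at which such information becomes sufficient.

Let $x$ be a large integer and put
\[
w=\log\log\log x,\qquad W=\prod_{p\le w}p,\qquad L=\frac{\varphi(W)}{W}\log x .
\]
For a smooth compactly supported $F:[0,\infty)\to\mathbb R$, let $s(F)$ be the supremum of its support, and let
\[
\lambda_F(n)=\sum_{d\mid n}\mu(d)F\Big(\frac{\log d}{\log x}\Big).
\]
Let $\cH$ be a fixed admissible set of $k\ge2$ integers. A \emph{weight of level $\vartheta$} is a function
\begin{equation}\label{weight}
\nu(n)=\Big(\sum_{i}\prod_{h\in\cH}\lambda_{F_{i,h}}(n+h)\Big)^2,
\qquad \sum_{h\in\cH}s(F_{i,h})\le\frac\vartheta2\ \text{ for each }i.
\end{equation}
Here $i$ runs over a finite set and the $F_{i,h}$ are fixed. The symbol $\sum_n$ always refers to $x\le n\le2x$, $n\equiv b\pmod W$, where $b$ is any class with $(b+h,W)=1$ for all $h\in\cH$. For $U\subset\cH$ put
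\[
\Psi=\sum_i\prod_{h\in\cH}F_{i,h}'(t_h),\qquad
\Psi_U=\int\Psi\prod_{h\in U}dt_h,\qquad
I_U=\|\Psi_U\|_2^2,\qquad X=\frac{x}{WL^k}.
\]
We write $I_h$ for $I_{\{h\}}$ and $\cP$ for the set of primes. The prime tuples conjecture suggests that $I_UX$ is the weight of those $n$ for which $n+U\subset\cP$. For $\vartheta<1/2$ the Bombieri--Vinogradov theorem gives (\cite[Theorem 3.5]{Po})
\begin{equation}\label{BV}
\sum_n\nu(n)1_\cP(n+h)=(I_h+o(1))X .
\end{equation}
We say that $\cQ\subset\cP$ has \emph{sieve density at least $\delta$ at level $\vartheta$} if
\begin{equation}\label{dens}
\sum_n\nu(n)1_\cQ(n+h)\ge(\delta I_h+o(1))X
\end{equation}
for every $\cH$, every weight of level $\vartheta$, and every $h\in\cH$.

One half of our first theorem uses the following conjectural upper bound.

\begin{hypP}
There is $\vartheta_0>0$ such that every weight of level $\vartheta_0$ satisfies, for distinct $h,h'\in\cH$,
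\[
\sum_n\nu(n)1_\cP(n+h)1_\cP(n+h')\le(I_{\{h,h'\}}+o(1))X .
\]
\end{hypP}

\begin{theorem}\label{t1}
{\rm(a)} For every $\delta<1/2$ there is a set of primes, of sieve density at least $\delta$ at all levels $\vartheta<1/2$, which contains no sum of two infinite sets.

{\rm(b)} Assume Hypothesis P, and let $\delta>1/2$. Then every set of primes of sieve density at least $\delta$ at some positive level contains a sum of two infinite sets.
\end{theorem}

Part (a) is unconditional. It contrasts with the situation for ordinary density. There the sumset theorem was first proved above $1/2$, in \cite{DG}, but it holds for every positive density by Moreira, Richter and Robertson \cite{MRR}.

Our second theorem, also unconditional, concerns the size of recurrent sets. We write $\cA(N)=|\cA\cap[1,N]|$.

\begin{theorem}\label{t2}
{\rm(a)} Let $\cQ$ be the set of primes, or any set of primes of positive sieve density at some positive level. Let $\cA\subset\N$ be infinite and let $\varepsilon(N)\to0$. Then some infinite $\cB\subset\cA$ is recurrent in $\cQ$ and satisfies
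\[
\cB(N)\ge\varepsilon(N)\log\cA(N)\quad\text{for infinitely many }N.
\]

{\rm(b)} For every $\delta<1$ there is a set of primes, of sieve density at least $\delta$ at all levels $\vartheta<1/2$, in which every recurrent set satisfies $\cB(N)=o(\log N)$.
\end{theorem}

Part (a) comes from a modest refinement of the argument in \cite{TZ}. Part (b) shows that the loss against the finite Maynard--Tao theorem cannot be avoided by this method.

Section 2 states a more precise form of the two negative results, and Section 3 describes the ideas. Two basic theorems are formulated in Section 4, and the lemmas are collected in Section 5. The construction occupies Sections 6 and 7. The positive results are proved in Sections 8 and 9.

\subsection*{Notation}
The letter $p$ denotes a prime, and $\N=\{1,2,\dots\}$. All levels lie in $(0,1)$. The terms $o(1)$ in sieve sums refer to $x\to\infty$ and may depend on the weight. Implied constants may depend on $\vartheta$, but on the weight only where this is said.

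\section{A generalization of Theorem 1(a)}

Let $\cQ$ be given. For infinite sets $\cA,\cB\subset\N$ write $\cB\to\cA$ if there is an integer $t$ such that, for each $b\in\cB$, we have $a+b+t\in\cQ$ for all but finitely many $a\in\cA$. A \emph{cycle of length $r$} in $\cQ$ is a system
\[
\cA_1\to\cA_2\to\dots\to\cA_r\to\cA_1 .
\]
The theorem of Tao and Ziegler provides a single arrow. A sum of two infinite sets provides a cycle of length $2$. An infinite set of odd numbers whose pairwise averages lie in $\cQ$ provides a cycle of length $1$.

\begin{theorem}\label{t3}
Let $0<\delta\le1$, $0<\vartheta<1$ and $\varepsilon>0$. There is a set $\cQ\subset\cP$ with the following properties.
\begin{enumerate}
\item[(i)] For every weight of level $\vartheta$ and all distinct $h,h'\in\cH$,
\begin{gather}
\Big|\sum_n\nu(n)\big(1_\cQ(n+h)-\delta1_\cP(n+h)\big)\Big|\le(\varepsilon I_h+o(1))X,\label{one}\\
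\sum_n\nu(n)1_\cQ(n+h)1_\cQ(n+h')\le\delta\sum_n\nu(n)1_\cP(n+h)1_\cP(n+h')+o(X).\label{two}
\end{gather}
\item[(ii)] $\cQ$ has no cycle of length $r<1/\delta$.
\item[(iii)] Every set $\cB$ recurrent in $\cQ$ satisfies $\cB(N)=o(\log N)$.
\end{enumerate}
\end{theorem}

Since $\vartheta$ may be close to $1$, the Elliott--Halberstam conjecture would extend Theorems \ref{t1}(a) and \ref{t2}(b) to any fixed level below $1$.

For a random subset of density $\delta$ one expects $\delta^2$ in place of $\delta$ in \eqref{two}. So on Hypothesis P the pairs in $\cQ$ exceed their expected number by a factor at most $1/\delta$, and for $\delta$ just below $1/2$ this factor is just above $2$. The corresponding estimate for the primes in \cite{BFM} has essentially the factor $4$.

Theorem \ref{t3} concerns the weights \eqref{weight}. It says nothing about arguments that use other information on the primes, such as estimates for bilinear sums.

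\section{Some initial considerations}

The obvious way to destroy infinite sumsets is to delete every prime that has another prime nearby. This removes a set of relative density zero, but it violates \eqref{dens}, since weights on long tuples are concentrated on integers with many primes nearby.

There is, however, something that no weight can do. The expected number of primes in $n+\cH$ can be of order $\log k$. In contrast, the expected number of prime pairs with a given difference is bounded, uniformly in $\cH$ and $\nu$. The reason is that $1/t$ is not integrable near the origin of the line, while $1/(t+t')$ is integrable near the origin of the quadrant. We may therefore delete, at small cost, all primes lying near too many such pairs.

After this deletion the integers which could belong to a summand of an infinite sumset are locally very sparse. As a result, if $a$ is much larger than $b$, the prime $a+b$ almost determines $b$. Let $v(p)$ be our guess for the smaller summand of $p$. We take a slowly varying function $\psi:\N\to\mathbb R/\mathbb Z$ and an arc inside $(0,1/2)$, and keep $p$ only if $\psi(p)-\psi(v(p))$ lies in this arc. If $\psi$ tends to $\alpha$ along one summand and to $\beta$ along the other, then both $\alpha-\beta$ and $\beta-\alpha$ must lie in the arc, which is impossible. The last step is modelled on the circular digraphs without short cycles in \cite{BCW}.

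For the positive results we follow \cite{TZ} in dividing the available level among infinitely many blocks. As there and in \cite{BFM}, we apply the second moment method in each block.

\section{Two basic theorems}

Put $R(n)=2+\frac1{10}\log\log\log n$ for $n\ge16$, and $R(n)=2$ for $n<16$. The \emph{window} of $p$ is the interval $[p-R(p),p+R(p)]$. A \emph{$g$-pair} is a pair of primes $u,u+g$. For $j\ge0$ let
\[
D_j=\big(e^{2^j},e^{2^{j+1}}\big].
\]
Given $K\ge1$, we call a prime $p$ \emph{$K$-exceptional} if one of the following holds.
\begin{enumerate}
\item[(E1)] For some $g\in\N$ the window of $p$ contains more than $K2^g$ $g$-pairs.
\item[(E2)] For some $g,m\in\N$ the window of $p$ contains a $g$-pair $u,u+g$ for which more than $Km^22^{g+m}$ indices $j$ have the following property: $2^j\ge10m$, and $u+D_j$ lies in the window and contains at least $2^j/m$ primes.
\end{enumerate}

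\begin{theorem}\label{t4}
There is a constant $C(\vartheta)$ such that for every $K\ge1$, every weight of level $\vartheta$ and every $h\in\cH$,
\[
\sum_{\substack{n\\ n+h\ K\text{-exceptional}}}\nu(n)\le\Big(\frac{C(\vartheta)}{K}I_h+o(1)\Big)X .
\]
\end{theorem}

Let $\Omega=\{0,1\}^\N$ be the compact space of subsets of $\N$. A \emph{cylinder} is a subset of $\Omega$ obtained by prescribing finitely many coordinates. Given $\cQ$, put
\[
\tau(n)=\{h\in\N:\ n+h\in\cQ\}\in\Omega .
\]

\begin{theorem}\label{t5}
Let $\cQ\subset\cP$ have sieve density at least $\delta>0$ at level $\vartheta$. There are $c,C>0$, depending on $\delta$ and $\vartheta$, with the following property.

Let $\beta_j>0$ with $\sum_j\beta_j\le1$, and let $S_j\ge C/\beta_j$ be integers. Let $\cH_1\ne\emptyset,\cH_2,\dots$ be disjoint finite subsets of $\N$, where each $\cH_j$ is empty or has $2^{S_j}$ elements. For each prime $p$ let $r_p$ satisfy $p\nmid r_p+h$ for all $h\in\bigcup_j\cH_j$. Then there is a probability measure $\mathbf P$ on $\Omega$ such that:
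\begin{enumerate}
\item[(i)] If a cylinder $Z$ has $\mathbf P(Z)>0$, then for every $y$ there are infinitely many $n$ with $\tau(n)\in Z$ and $n\equiv r_p\pmod p$ for all $p\le y$.
\item[(ii)] $\mathbf P\{\xi:|\xi\cap\cH_j|\ge c\beta_jS_j\}\ge c$ whenever $\cH_j\neq\emptyset$.
\end{enumerate}
Assume Hypothesis P and let $\delta'<\delta$. Then, with $C$ depending also on $\delta'$ and $\vartheta_0$, we may replace {\rm(ii)} by
\begin{enumerate}
\item[(ii$'$)] $\mathbf P\{\xi:\xi\cap\cH_j\ne\emptyset\}\ge\delta'$ whenever $\cH_j\ne\emptyset$.
\end{enumerate}
\end{theorem}

\section{Lemmas}

\begin{lemma}\label{l1}
Fix smooth compactly supported $F_1,G_1,\dots,F_l,G_l$ with $\sum_i(s(F_i)+s(G_i))<1$. Uniformly for distinct integers $h_i$ with $|h_i|\le w/2$ and $(b+h_i,W)=1$,
\[
\sum_n\prod_{i=1}^l\lambda_{F_i}(n+h_i)\lambda_{G_i}(n+h_i)
=\Big(\prod_{i=1}^l\int_0^\infty F_i'G_i'+o(1)\Big)\frac{x}{WL^l}.
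\]
\end{lemma}

\begin{proof}
The numbers $n+h_i$ are coprime to $W$. They are also pairwise coprime, as their differences are at most $w$. Expanding the divisor sums and counting $n$ in residue classes, we obtain
\[
\frac xW\sum_{d_i,d_i'}\ \prod_{i=1}^l\frac{\mu(d_i)\mu(d_i')}{[d_i,d_i']}
F_i\Big(\frac{\log d_i}{\log x}\Big)G_i\Big(\frac{\log d'_i}{\log x}\Big),
\]
where $W,[d_1,d_1'],\dots,[d_l,d_l']$ are pairwise coprime. The error is bounded by a fixed multiple of $x^{\sum_i(s(F_i)+s(G_i))}$. The displayed sum does not involve the $h_i$, and by \cite[Lemma 4.1]{Po} it equals $(\prod_i\int F_i'G_i'+o(1))L^{-l}$.
\end{proof}

In particular $\sum_n\nu(n)=(I_\emptyset+o(1))X$ for every weight.

\begin{lemma}\label{l2}
There is $C_0=C_0(\vartheta)\ge1$ such that, for every weight of level $\vartheta$ and every $U\subset\cH$ with $|U|\le5$,
\begin{equation}\label{upper}
\sum_n\nu(n)\prod_{h\in U}1_\cP(n+h)\le(C_0I_U+o(1))X .
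\end{equation}
Further, those $n$ for which $n+h'$ is prime for some $h'\notin\cH$ with $|h'|\le w/2$ have total weight $o(X)$.
\end{lemma}

\begin{proof}
Fix a smooth $G$ with $G(0)=1$ and $s(G)\le(1-\vartheta)/20$. If $n+h$ is prime, then $\lambda_{F_{i,h}}(n+h)=F_{i,h}(0)$ and $\lambda_G(n+h)=1$. Hence the summand in \eqref{upper} is at most
\[
\prod_{h\in U}\lambda_G(n+h)^2\Big(\sum_i\prod_{h\in U}F_{i,h}(0)\prod_{h\in\cH\setminus U}\lambda_{F_{i,h}}(n+h)\Big)^2 .
\]
Since $F_{i,h}(0)=-\int F_{i,h}'$, Lemma \ref{l1} evaluates the sum of this over $n$ as $((\int G'^2)^{|U|}I_U+o(1))X$.

For the second claim we may suppose $(b+h',W)=1$, as otherwise $n+h'$ is composite. By Lemma \ref{l1} with $l=k+1$, we have $\sum_n\nu(n)\lambda_G(n+h')^2\ll X/L$, with a constant depending on the weight but not on $h'$. Finally $w=o(L)$.
\end{proof}

The next inequality is the source of the uniformity in Theorem \ref{t4}.

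\begin{lemma}\label{l3}
Let $\Phi$ be a real square-integrable function of finitely many variables $t_h\ge0$, supported where $\sum_ht_h\le1$. For a two-element set $e$ of indices, let $\Phi_e$ be the integral of $\Phi$ over the two corresponding variables. If $V_1,V_2,\dots$ are disjoint sets of indices with $|V_j|\ge2$, then
\[
\sum_j\frac1{(\log|V_j|)^2}\sum_{\substack{e\subset V_j\\|e|=2}}\|\Phi_e\|_2^2\ll\|\Phi\|_2^2,
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Take $V=V_j$, $l=|V|$ and $T=T_V=\sum_{h\in V}t_h$. For $e\subset V$ with variables $t,t'$ put
\[
\omega_e=\frac{(t+T/l)(t'+T/l)}{T}.
\]
Then $\sum_{e\subset V}\omega_e\le\frac12(2T)^2/T=2T$. Write $T=T'+t+t'$, where we may assume $T'\le1$. We have
\[
\frac1{\omega_e}\le\frac{T'}{(t+T'/l)(t'+T'/l)}+\frac1{t'+t/l}+\frac1{t+t'/l},
\]
the first term being absent if $T'=0$. Therefore
\[
\int_0^1\!\!\int_0^1\frac{dt\,dt'}{\omega_e}
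\le T'\log^2\Big(1+\frac l{T'}\Big)+2\int_0^1\log\Big(1+\frac lt\Big)dt\ll(\log l)^2 .
\]
By Cauchy's inequality $\|\Phi_e\|_2^2\ll(\log l)^2\int\omega_e\Phi^2$, and so
\[
\sum_{e\subset V}\|\Phi_e\|_2^2\ll(\log l)^2\int T_V\Phi^2 .
\]
The lemma follows, because $\sum_jT_{V_j}\le1$ on the support of $\Phi$.
\end{proof}

\begin{lemma}\label{l4}
Let $\cA\subset\N$ be infinite. For large $N$ define the integer $S(N)$ by $4^{S(N)}\le\cA(N)<4^{S(N)+1}$. Given any numbers $T_1,T_2,\dots$, there are integers $0=N_0<N_1<\cdots$ with $N_j\ge T_j$, and sets $\cH_j\subset\cA\cap(N_{j-1},N_j]$ with $|\cH_j|=2^{S(N_j)}$, whose union misses a residue class modulo every prime.
\end{lemma}

\begin{proof}
Call $\cA'\subset\cA$ large if $\limsup\cA'(N)/\cA(N)>0$. Given a large set and two distinct classes modulo $p$, at least one of the two classes can be removed so that a large set remains.

Suppose $\cH_1,\dots,\cH_j$ have been chosen, with $s$ elements in all. Suppose also that for each $p\le2s+10$ we have a class missed by them, and that removing these classes from $\cA$ leaves a large set $\cA_j$. For $j=0$ this can be arranged by the first remark.

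There are arbitrarily large $N$ for which $\cA_j\cap(N_j,N]$ has $\gg_j\cA(N)$ elements. Take one and put $l=2^{S(N)}\le\cA(N)^{1/2}$. For each prime $p$ with $2s+10<p\le2(s+l)+10$, more than $p/2$ classes are missed by the earlier blocks. Treating these primes in turn, delete from $\cA_j\cap(N_j,N]$ the two such classes that contain the fewest remaining elements. Each step removes a proportion at most $4/p$.

Thus $\gg_j\cA(N)(\log\cA(N))^{-4}$ elements survive. For large $N$ we can take $l$ of them as $\cH_{j+1}$ and put $N_{j+1}=N$. For each new prime we then select one of its two deleted classes so that a large set remains. This completes the induction.
\end{proof}

\section{Proof of Theorem 4}

For large $x$ the window of $n+h$ lies in $[n-w/2,n+w/2]$. By Lemma \ref{l2} we may restrict attention to those $n$ for which all primes in this window belong to $n+\cH$. Only finitely many $g,m,j$ then occur in (E1) and (E2), so the error terms below may be added.

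Let $E_g$ be the family of sets $\{h_1,h_1+g\}\subset\cH$. We claim that
\begin{equation}\label{pairs}
\sum_{e\in E_g}I_{e\cup\{h\}}\ll I_h .
\end{equation}
At most two $e\in E_g$ contain $h$, and for these $I_e\le I_h$ by Cauchy's inequality. The others are the edges of disjoint paths, so they split into two families of disjoint pairs. Lemma \ref{l3} with $\Phi=\Psi_{\{h\}}$ applies to each family, and \eqref{pairs} follows.

If the prime $n+h$ satisfies (E1) for a given $g$, then more than $K2^g$ sets $e\in E_g$ have $n+e\subset\cP$. By \eqref{upper} and \eqref{pairs}, the weight of such $n$ is
\begin{equation}\label{E1}
\ll K^{-1}2^{-g}I_hX+o(X).
\end{equation}

We turn to (E2). Fix $g$, $m$ and $e=\{h_1,h_1+g\}\in E_g$, and put
\[
U=e\cup\{h\},\qquad V_j=\big(\cH\cap(h_1+D_j)\big)\setminus U .
\]
The $V_j$ are disjoint, and $|V_j|\le\exp(2^{j+1})$. Suppose that $2^j\ge10m$ and that $n+h_1+D_j$ contains at least $2^j/m$ primes, all in $n+\cH$. Then $n+V_j$ contains at least $2^j/m-3$ primes, and hence at least $4^j/(5m^2)$ pairs of primes. The number of indices counted in (E2), for $u=n+h_1$, is therefore at most
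\[
5m^2\sum_j4^{-j}\,\#\{e'\subset V_j:\ |e'|=2,\ n+e'\subset\cP\}.
\]
Multiply this by $\nu(n)$ and sum over those $n$ with $n+U\subset\cP$. By \eqref{upper}, and Lemma \ref{l3} with $\Phi=\Psi_U$, the result is
\[
\ll m^2\sum_j4^{-j}\sum_{e'\subset V_j}I_{U\cup e'}X+o(X)\ll m^2I_UX+o(X).
\]
Now sum over $e$ using \eqref{pairs}, and divide by $Km^22^{g+m}$. The $n$ for which $n+h$ satisfies (E2) with the given $g$ and $m$ have weight
\begin{equation}\label{E2}
\ll K^{-1}2^{-g-m}I_hX+o(X).
\end{equation}
Summing \eqref{E1} over $g$, and \eqref{E2} over $g$ and $m$, proves the theorem. \qed

\section{Proof of Theorem 3}

Fix an integer $K\ge\max(1,C(\vartheta)/\varepsilon)$, and let $\cP_0$ be the set of primes that are not $K$-exceptional. The set $\cQ$ will be a subset of $\cP_0$.

\subsection*{First step: possible summands}
For $C\in\N$ let $\cV_C$ consist of the positive integers lying within distance $C$ of some $u\in\cP_0$ such that $u+g$ is prime for some $1\le g\le C$. These sets increase with $C$. Put $M_C=(2C+1)2^{C+1}K$.

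Since (E1) fails on $\cP_0$,
\begin{equation}\label{sp1}
\#\{n\in\cV_C:\ |n-p|\le R(p)-2C\}\le M_C\qquad(p\in\cP_0).
\end{equation}
Every element of $\cV_C$ is within distance $C$ of $\cP_0$, and $R(p)\to\infty$. Hence, for each fixed $D$,
\begin{equation}\label{sp2}
|\cV_C\cap[z,z+D]|\le M_C\qquad\text{for all sufficiently large }z.
\end{equation}

For $p\in\cP_0$ consider the triples $(C,u,v)$ with
\[
p=u+v,\qquad u,v\in\cV_C,\qquad v\le R(p)/2 .
\]
If there are any, fix one with $C$ least and call its last entry $v(p)$. Otherwise put $v(p)=1$.

\subsection*{Second step: the definition of $\cQ$}
Let $Y_0,Y_1,\dots$ be independent and uniformly distributed in $\mathbb R/\mathbb Z$, and let $\Delta_j\in[0,1)$ represent $Y_{j+1}-Y_j$. Write $n/\log(n+2)=j+s$, with $j$ an integer and $0\le s<1$, and put
\[
\psi(n)=Y_j+s\Delta_j\in\mathbb R/\mathbb Z .
\]
As $Y_j$ and $\Delta_j$ are independent, $\psi(n)$ is uniformly distributed. For every outcome and every fixed integer $t$,
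\begin{equation}\label{slow}
\psi(n+t)-\psi(n)\to0\qquad(n\to\infty).
\end{equation}

If $\delta<1$, let $r_0$ be the largest integer below $1/\delta$, and let $\mathcal I$ be a closed arc of length $\delta$ inside $(0,1/r_0)$. If $\delta=1$, let $\mathcal I=\mathbb R/\mathbb Z$. Define
\[
\cQ=\{p\in\cP_0:\ \psi(p)-\psi(v(p))\in\mathcal I\}.
\]
We show that (i) holds almost surely, and that (ii) and (iii) always hold.

\subsection*{Third step: property (i)}
Put $f=1_\cQ-\delta1_{\cP_0}$. We claim that almost surely, for all large $x$,
\begin{equation}\label{conc}
\Big|\sum_{\substack{m\in J\\ m\equiv a\ (q)}}f(m)1_\cP(m+t)\Big|\le(x/q)^{1/2}(\log x)^2
\end{equation}
for all $q\le x$, all $a$, all integers $|t|\le x$, and all intervals $J\subset[x/2,3x]$.

Condition on the $Y_j$ with $j\le R(3x)+1$. This fixes every $\psi(v(p))$ that occurs, and each $f(m)$ then has mean zero. Group the terms according to $j=\lfloor m/\log(m+2)\rfloor$. Each group has $O(\log x)$ terms and depends only on $Y_j$ and $Y_{j+1}$. So the groups with even $j$ are independent, and so are those with odd $j$. The squares of the group sizes sum to $O((x/q)\log x)$.

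By Hoeffding's inequality, \eqref{conc} fails with probability $O(\exp(-c\log^3x))$. There are $O(x^5)$ sums to consider, so the Borel--Cantelli lemma proves the claim. We fix an outcome for which it holds.

Expand any weight of level $\vartheta$, together with the condition $n\equiv b\pmod W$. This gives a linear combination of indicator functions of classes to moduli $q\le Wx^\vartheta$. The absolute values of the coefficients belonging to a given $q$ sum to at most $x^{o(1)}$. Hence, for all $h,h'\in\cH$,
\begin{equation}\label{small}
\Big|\sum_n\nu(n)f(n+h)1_\cP(n+h')\Big|\le x^{(1+\vartheta)/2+o(1)}=o(X).
\end{equation}
The case $h'=h$, combined with Theorem \ref{t4}, gives \eqref{one}. For \eqref{two}, bound $1_\cQ(n+h')$ by $1_\cP(n+h')$ and apply \eqref{small}.

\subsection*{Fourth step: property (ii)}
Suppose that $\delta<1$ and that $\cA_1\to\dots\to\cA_r\to\cA_1$ with $r\le r_0$. The arrows survive passage to infinite subsets. We may therefore assume that $\psi$ tends to a limit $\alpha_i$ along $\cA_i$. We shall prove that
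\begin{equation}\label{arc}
\alpha_{i+1}-\alpha_i\in\mathcal I\qquad(i\bmod r).
\end{equation}
This is a contradiction, since a sum of $r$ numbers from $(0,1/r_0)$ is not an integer.

Write $\cB=\cA_i$ and $\cA=\cA_{i+1}$. The arrow ending at $\cB$ gives two fixed distinct integers $z_1,z_2$ with $b+z_1,b+z_2\in\cQ$ for all large $b\in\cB$. So all large elements of $\cB$ lie in one set $\cV_C$.

We absorb the shift in the arrow $\cB\to\cA$ into $\cA$; by \eqref{slow} this does not change $\alpha_{i+1}$. The argument just given applies also to $\cA$. After enlarging $C$ and discarding finitely many elements, we have $\cA,\cB\subset\cV_C$, and for each $b\in\cB$ we have $a+b\in\cQ$ for all large $a\in\cA$.

Fix $b_1\in\cB$ and apply \eqref{sp1} with $p=a+b_1$. For large $a\in\cA$, at most $M_C$ elements of $\cV_C$ lie within distance $\frac34R(a)$ of $a$. Passing to an infinite subset of $\cA$, we may list them as
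\[
a+t_1(a),\ \dots,\ a+t_l(a),
\]
where $l\le M_C$ is fixed, and each $t_s(a)$ is either constant or tends to $\pm\infty$.

Let $b\in\cB$ be fixed and let $a$ be large. Then $(C,a,b)$ is one of the triples for $p=a+b$. Since the chosen triple has least first entry, both $v(p)$ and $p-v(p)$ lie in $\cV_C$. Also
\[
|p-v(p)-a|\le b+\tfrac12R(p)\le\tfrac34R(a).
\]
Therefore
\[
v(a+b)=b-t_s(a)\in\cV_C
\]
for some $s\le l$. After a diagonal selection in $\cA$, we may assume that for each $b$ this holds with an index $s=s(b)$ independent of $a$, once $a$ is large.

Suppose that $t_s$ is not constant. If $M_C+1$ different $b$ had $s(b)=s$, then the numbers $b-t_s(a)$ would be $M_C+1$ elements of $\cV_C$ in an interval of fixed length moving to infinity. This contradicts \eqref{sp2}. So, with finitely many exceptions, each $b\in\cB$ has a constant $t_{s(b)}$, and these constants come from a finite set.

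For such $b$ and large $a$, the definition of $\cQ$ gives
\[
\psi(a+b)-\psi(b-t_{s(b)})\in\mathcal I .
\]
Let first $a$ and then $b$ tend to infinity. Since $\mathcal I$ is closed, \eqref{slow} yields \eqref{arc}.

\subsection*{Fifth step: property (iii)}
Let $\cB$ be infinite and recurrent in $\cQ$, with least elements $b_1<b_2$, and let $m\in\N$.

Suppose that $b_1+D_j$ contains at least $2^j/m$ elements of $\cB$ for infinitely many $j$. Take a long initial segment of $\cB$, and a very large $n$ which translates it into $\cQ$. Then $n+b_1$ satisfies (E2) with $u=n+b_1$ and $g=b_2-b_1$. This contradicts $\cQ\subset\cP_0$.

Hence there are only finitely many such $j$, and
\[
\cB(N)\le\sum_{2^j\le\log N}\frac{2^j}{m}+O_{\cB,m}(1)\le\frac{2\log N}{m}+O_{\cB,m}(1).
\]
As $m$ is arbitrary, (iii) follows. \qed

\section{Proof of Theorem 5}

Condition \eqref{dens} persists when the level is lowered. So we assume $\vartheta<1/2$, and also $\vartheta\le\vartheta_0$ when Hypothesis P is used. Let $0<\eta\le1/2$ be a parameter, and take $C$ large in terms of $\eta$ and $\vartheta$.

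\subsection*{One block}
We use a discrete form of Maynard's weight \cite{Ma}. Fix a nonempty $\cH_j$ and put
\[
S=S_j,\qquad\beta=\vartheta\beta_j/2,\qquad Z=2^{S+1}-2,\qquad
\pi_s=2^s/Z,\qquad t_s=2^{-s}\beta\quad(1\le s\le S).
\]
Thus $\sum_s\pi_s=1$. Choose $\cH_j'\subset\cH_j$ with $k_j=\lfloor\eta2^S/(2S)\rfloor\ge2$ elements.

Fix once and for all a smooth $\chi$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put
\[
D=\int\chi'^2,\qquad f_s(t)=(t_s/D)^{1/2}\chi(t/t_s).
\]
The derivatives $f_s'$ are orthonormal, and $\pi_s^{1/2}f_s(0)=m/S$, where $m^2=\beta S^2/(DZ)$.

For a map $\sigma$ from a subset of $\cH_j'$ to $\{1,\dots,S\}$, write $\pi(\sigma)=\prod_h\pi_{\sigma(h)}$ and $t(\sigma)=\sum_ht_{\sigma(h)}$. Define
\[
\Lambda_j(n)=\sum_{\substack{\sigma:\cH_j'\to\{1,\dots,S\}\\t(\sigma)\le\beta}}\pi(\sigma)^{1/2}\prod_{h\in\cH_j'}\lambda_{f_{\sigma(h)}}(n+h).
\]
By orthonormality, the integrals belonging to the weight $\Lambda_j^2$ are
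\[
I^{(j)}_U=\sum_{\sigma\text{ on }\cH_j'\setminus U}\pi(\sigma)
\Big((m/S)^{|U|}\,\#\{\rho\text{ on }U:\ t(\rho)+t(\sigma)\le\beta\}\Big)^2 .
\]
Under the probabilities $\pi(\sigma)$, the mean of $t(\sigma)$ is at most $k_jS\beta/Z\le\eta\beta/2$. So $t(\sigma)\le\beta/2$ with probability at least $1-\eta$. Since every $t_s\le\beta/2$, we get
\begin{equation}\label{ints}
1-\eta\le I^{(j)}_\emptyset\le1,\qquad
(1-\eta)m^2\le I^{(j)}_h\le m^2,\qquad
I^{(j)}_{\{h,h'\}}\le m^4 .
\end{equation}
Also
\begin{equation}\label{Mj}
M_j:=k_jm^2\ge\frac{\eta\vartheta\beta_jS_j}{16D}\ge\frac1\eta .
\end{equation}

\subsection*{Many blocks}
Let $\nu$ be the product of the $\Lambda_j^2$ over the nonempty blocks with $j\le J$. It is a weight of level $\vartheta$, and its integrals $I_U$ factor over the blocks. Take $b\equiv r_p\pmod p$ for $p\le w$. Choose $n\in[x,2x]$ with $n\equiv b\pmod W$ at random, with probability proportional to $\nu(n)$.

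Fix a nonempty block with $j\le J$, and put $M=M_j$. Let $Q$ and $P$ be the numbers of elements of $n+\cH_j'$ in $\cQ$ and in $\cP$. By \eqref{dens} and \eqref{ints},
\begin{equation}\label{EQ}
\mathbb E\,Q\ge\delta(1-\eta)M-o(1).
\end{equation}

For (ii) take $\eta=1/2$. By \eqref{upper} and \eqref{ints},
\[
\mathbb E\,Q^2\le2C_0(M+M^2)+o(1)\le4C_0M^2+o(1).
\]
The values $Q<\delta M/4$ contribute at most $\delta M/4$ to \eqref{EQ}. Cauchy's inequality therefore gives
\begin{equation}\label{p1}
\operatorname{Prob}(Q\ge\delta M/4)\ge\frac{\delta^2}{64C_0}-o(1).
\end{equation}

For (ii$'$), the estimates \eqref{BV} and \eqref{ints} and Hypothesis P give
\[
\mathbb E\,P\ge(1-\eta)M-o(1),\qquad \mathbb E\,P^2\le\frac{M+M^2}{1-\eta}+o(1).
\]
By \eqref{Mj} it follows that $\mathbb E(P-M)^2\ll\eta M^2$ for large $x$. Since $Q\le P$,
\[
\mathbb E\,Q\le M\operatorname{Prob}(Q>0)+\mathbb E|P-M| .
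\]
Comparing this with \eqref{EQ}, we find for small $\eta$ and large $x$ that
\begin{equation}\label{p2}
\operatorname{Prob}(Q>0)\ge\delta-O(\eta^{1/2})\ge\delta' .
\end{equation}

\subsection*{The limit}
Let $\mathbf P_J$ be a weak limit point of the laws of $\tau(n)$ as $x\to\infty$, and let $\mathbf P$ be a weak limit point of the $\mathbf P_J$ as $J\to\infty$. Events depending on finitely many coordinates are both open and closed, so their probabilities pass to the limit. Thus \eqref{Mj} and \eqref{p1} give (ii), and \eqref{p2} gives (ii$'$).

If a cylinder $Z$ has $\mathbf P(Z)>0$, then $\mathbf P_J(Z)>0$ for some $J$. So for arbitrarily large $x$ some $n\in[x,2x]$ with $n\equiv b\pmod W$ has $\tau(n)\in Z$. Since $w\to\infty$, this proves (i). \qed

\section{Proof of Theorems 1 and 2}

\subsection*{Theorems 1(a) and 2(b)}
We may assume $\delta>0$. For Theorem \ref{t1}(a), choose $\delta_1\in(\delta,1/2)$ and apply Theorem \ref{t3} with density $\delta_1$, level $1/2$ and $\varepsilon=\delta_1-\delta$. By \eqref{BV} and \eqref{one}, the resulting set has sieve density at least $\delta$ at every level below $1/2$. It has no cycle of length $2$, and hence contains no sum of two infinite sets. For Theorem \ref{t2}(b), argue in the same way with $\delta_1=1$ and use (iii).

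\subsection*{Theorem 2(a)}
Put $\beta_j=2^{-j}$, and let $c,C$ be as in Theorem \ref{t5}. We have $S(N)\ge\frac12\log\cA(N)$ for large $N$. Apply Lemma \ref{l4} with $T_j$ so large that $S_j=S(N_j)$ satisfies
\[
S_j\ge C/\beta_j,\qquad c\beta_jS_j\ge\varepsilon(N_j)\log\cA(N_j).
\]
Let $-r_p$ be a class modulo $p$ missed by all the blocks, and take $\mathbf P$ from Theorem \ref{t5}.

With probability at least $c$, infinitely many of the events in (ii) occur. Choose $\xi$ in the support of $\mathbf P$ for which this happens, and put $\cB=\xi\cap\bigcup_j\cH_j$. This set is infinite and has the required size at infinitely many $N_j$. Every cylinder containing $\xi$ has positive measure, so $\cB$ is recurrent in $\cQ$ by (i).

\subsection*{Theorem 1(b)}
Fix $\delta'\in(1/2,\delta)$, and let $C$ be as in the last part of Theorem \ref{t5}. Put
\[
\beta_j=2^{-j},\qquad S_j=\lceil C2^j\rceil,\qquad y_j=3+2^{S_1}+\dots+2^{S_j},\qquad y_0=3 .
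\]
Let $Z_1=\Omega,Z_2,\dots$ be a list of cylinders in which each cylinder occurs infinitely often. We construct blocks $\cH_j$, together with residues $r_p$ satisfying $p\nmid2r_p-1$, starting from $r_2=r_3=0$.

Suppose that the $r_p$ are known for $p\le y_{j-1}$, and consider
\[
\mathcal N_j=\{n:\ \tau(n)\in Z_j,\ \ n\equiv r_p\!\!\pmod p\ \text{ for all }p\le y_{j-1}\}.
\]
If this set is finite, put $\cH_j=\emptyset$. Otherwise let $\cH_j$ consist of $2^{S_j}$ positive elements of $\mathcal N_j-1$, larger than all those chosen before and congruent to one another modulo every prime $p\le y_j$.

For $p\le y_{j-1}$ and $h\in\cH_j$ we have $r_p+h\equiv2r_p-1\not\equiv0\pmod p$. For $y_{j-1}<p\le y_j$, the first $j$ blocks occupy at most $p-3$ classes. So we can choose $r_p$ with $p\nmid2r_p-1$, and with $p\nmid r_p+h$ for all $h$ in these blocks. This completes the construction.

Take $\mathbf P$ satisfying (i) and (ii$'$) of Theorem \ref{t5}. For $\xi,\zeta\in\Omega$, write $\zeta\prec\xi$ if for every cylinder $Z$ containing $\zeta$ there are infinitely many $h\in\xi$ with $\tau(h+1)\in Z$. This is a Borel relation.

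Let $\zeta$ be in the support of $\mathbf P$, and let $Z$ be a cylinder containing $\zeta$. By (i), $\cH_j$ is nonempty for each of the infinitely many $j$ with $Z_j=Z$. By (ii$'$), with probability at least $\delta'$ the set $\xi$ meets infinitely many of these blocks. Thus
\[
\mathbf P\{\xi:\ \tau(h+1)\in Z\text{ for infinitely many }h\in\xi\}\ge\delta' .
\]
These events decrease as $Z$ shrinks to $\zeta$, so $\mathbf P\{\xi:\zeta\prec\xi\}\ge\delta'$. By Fubini's theorem the relation $\prec$ has product measure greater than $1/2$, and so has its transpose. Consequently there are $\xi,\zeta$ with $\zeta\prec\xi$ and $\xi\prec\zeta$.

We now choose increasing sequences $a_i\in\zeta$ and $b_i\in\xi$ alternately. Since $\xi\prec\zeta$, we can take $a_i$ so that $\tau(a_i+1)$ contains $b_1,\dots,b_{i-1}$. Since $\zeta\prec\xi$, we can then take $b_i$ so that $\tau(b_i+1)$ contains $a_1,\dots,a_i$. It follows that $(a_i+1)+b_j\in\cQ$ for all $i$ and $j$. \qed

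\begin{thebibliography}{99}

\bibitem{BFM} W. D. Banks, T. Freiberg and J. Maynard, \emph{On limit points of the sequence of normalized prime gaps}, Proc. London Math. Soc. 113 (2016), 515--539.

\bibitem{BCW} M. Behzad, G. Chartrand and C. E. Wall, \emph{On minimal regular digraphs with given girth}, Fund. Math. 69 (1970), 227--231.

\bibitem{DG} M. Di Nasso, I. Goldbring, R. Jin, S. Leth, M. Lupini and K. Mahlburg, \emph{On a sumset conjecture of Erd\H os}, Canad. J. Math. 67 (2015), 795--809.

\bibitem{GPY} D. A. Goldston, J. Pintz and C. Y. Y\i ld\i r\i m, \emph{Primes in tuples II}, Acta Math. 204 (2010), 1--47.

\bibitem{Gr} A. Granville, \emph{A note on sums of primes}, Canad. Math. Bull. 33 (1990), 452--454.

\bibitem{LS} S. Li and Y. Su, \emph{Solutions to several problems on infinite sumset configurations}, arXiv:2610.39637.

\bibitem{Ma} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. 181 (2015), 383--413.

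\bibitem{MRR} J. Moreira, F. K. Richter and D. Robertson, \emph{A proof of a sumset conjecture of Erd\H os}, Ann. of Math. 189 (2019), 605--652.

\bibitem{Po} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. 1 (2014), Art. 12. Statements are numbered as in arXiv:1407.4897.

\bibitem{St} J. Stadlmann, \emph{Bounded gaps between primes}, arXiv:2608.31126.

\bibitem{TZ} T. Tao and T. Ziegler, \emph{Infinite partial sumsets in the primes}, J. Anal. Math. 151 (2023), 375--389.

\bibitem{Zh} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math. 179 (2014), 1121--1174.

\end{thebibliography}

\end{document}
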